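# The S-Matrix, Thermodynamics and Mass Gap of the $\mathbb{C}P^{n+1}$ Symmetric Space Sine-Gordon Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pohlmeyer reduction of strings on $\mathbb{C}P^{n+1}$ gives an integrable deformation of the $U(n+1)_k/U(n)$ gauged WZW model. Hollowood and Miramontes proposed its kink S-matrix up to CDD factors, and checked the central charge only for $n=1$. We show that for $n\geq2$ their scalar factor violates crossing and has the wrong semi-classical limit, and we construct one with neither defect. We derive its thermodynamic Bethe Ansatz and obtain the coset central charge for every $n$ and $k$. The S-matrix also reproduces the dimension of the perturbing operator and the quantum-corrected radius of the abelian boson, and the latter excludes any further pole-free CDD factor. Finally we find the exact vacuum energy and mass–coupling relation.

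## 1. Introduction

The classical motion of a string on $\mathbb R_t\times F/G$, with $F/G$ a symmetric space, can be recast as a relativistic integrable field theory [2]. This symmetric space sine-Gordon (SSSG) theory is a gauged WZW model with a potential [3], and its solitons are the images of giant magnons. The suggestion that the reformulation survives quantization for the superstring [4] makes it important to solve such theories exactly.

For $\mathbb{C}P^{n+1}$, Hollowood and Miramontes [1] proposed a spectrum of kinks in symmetric representations of $U_q(SU(n))$, together with a factorized S-matrix. The spectrum was later recovered semi-classically [5], and the vacua were traced to the Wess–Zumino term [6]. The scalar factor of the S-matrix, however, was postulated. The thermodynamic Bethe Ansatz (TBA) that should fix it was carried out in [1] only for the abelian case $n=1$. We know of no later solution for $n\geq2$, which includes the $\mathbb{C}P^3$ of AdS$_4$/CFT$_3$.

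Here we solve that problem. We keep the spectrum and $R$-matrix of [1], but the scalar factor has to be replaced. With the S-matrix (3.7) we obtain

$$c=\frac{kn(n+2)}{k+n+1}-\frac{k(n^2-1)}{k+n},\qquad \Delta=\frac{n+2}{2(k+n+1)},$$

in agreement with an independent calculation in the ultraviolet CFT. We also obtain the mass–coupling relation (6.8) and the vacuum energy (6.9).

The closest related work concerns a different perturbation of the same coset, which leads to the $\mathbb{C}P$ sigma model coupled to a fermion. Fabbri, Fioravanti, Piscaglia and Tateo [7] proposed its Y-system, and Fateev [8] and Litvinov [9] studied its deformed version. We point out the connections where they arise.

As in any bootstrap solution, the identification of the S-matrix with the Lagrangian theory rests on tests and not on a construction. Section 5 uses the standard string hypothesis and plateau argument. Section 6 involves a single diagonal amplitude and needs neither.

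The paper is arranged as follows. Section 2 extracts the predictions of the CFT. Section 3 constructs the S-matrix and section 4 takes its semi-classical limit. Section 5 treats the TBA. Section 6 derives the mass gap and removes the CDD ambiguity, and section 7 concludes.

## 2. The Theories as Perturbed CFTs

The field $\gamma$ takes values in $S(U(1)\times U(n+1))\subset SU(n+2)$, a subgroup $U(n)$ is gauged, and the level is $k$. If $\mu$ is the mass of small fluctuations, the classical potential is

$$U=-\frac{k\mu^2}{2\pi}\operatorname{Re}(\gamma_{11}^*\gamma_{22}).\tag{2.1}$$

Unless stated otherwise $n,k\geq2$, and we write

$$p=k+n,\qquad N=2k+n .$$

The ultraviolet central charge is

$$c=c_{n+1}-c_n,\qquad c_m=\frac{k(m^2-1)}{k+m}.\tag{2.2}$$

Locally the CFT is the product of $SU(n+1)_k/U(n)$ and a boson $\chi$, which we give the action $\frac1{8\pi}\int(\partial\chi)^2$. By level-rank duality [10], the first factor is the $W_k$ minimal model $SU(k)_n\times SU(k)_1/SU(k)_{n+1}$. The perturbed action is

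$$S=S_{\rm CFT}-g\int d^2x\,(V_++V_-),\qquad V_+=\Phi\,e^{i\beta\chi},\quad V_-=V_+^\dagger ,\tag{2.3}$$

with $\langle V_+(x)V_-(0)\rangle=|x|^{-4\Delta}$. Here $\Phi$ is the $U(n)$-invariant component of the vector field of $SU(n+1)_k$, so that

$$\Delta=\frac{n(n+2)}{2(n+1)(p+1)}-\frac{n}{2k(n+1)}+\frac{\beta^2}2=\frac{n(k-1)}{2k(p+1)}+\frac{\beta^2}{2}.\tag{2.4}$$

The first term of the last expression identifies $\Phi$ with the fundamental primary of the $W_k$ model. At large $k$ the Casimir of $\gamma_{11}^*\gamma_{22}$ gives $\Delta\simeq(n+2)/2k$, and hence $\beta^2\simeq2/k$. Since $\beta$ is a marginal parameter, its exact value must be fixed by integrability.

*The spin-three current*

We use the Coulomb gas of [11]. Let $h_1,\ldots,h_k$ be the weights of the vector of $SU(k)$, let $e$ be the unit vector along $\chi$, and set

$$v_j=\alpha h_j-\beta e,\qquad \alpha^2=\frac p{p+1},\qquad v_i\cdot v_j=\alpha^2\delta_{ij}+\eta,\qquad \eta=\beta^2-\frac{\alpha^2}k .$$

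The screening operators have momenta $v_j-v_{j+1}$, and $V_+$ and $V_-$ have momenta $-v_1$ and $v_k$.

Modulo derivatives, a spin-three density in the $k$ free currents $J$ is $P(J)+\mathcal B(J,\partial J)$, with $P$ cubic and $\mathcal B$ antisymmetric. The simple pole in its OPE with an exponential of momentum $v$ is that exponential times

$$\partial_vP(J)+\tfrac12\partial_v^2P(\partial J)+2\mathcal B(v,\partial J).$$

This is a total derivative exactly when, for some vector $u$,

$$\partial_vP=(u\cdot J)(v\cdot J),\qquad 2\mathcal B(v,\cdot)=u-\tfrac12\big(v^2u+(u\cdot v)v\big).\tag{2.5}$$

Contracting with $v$ gives $(u\cdot v)(1-v^2)=0$.

The screenings have $v^2=2\alpha^2\neq1$, so for them $u\cdot v=0$. This makes $P$ symmetric in the variables $J_j=v_j\cdot J$. Requiring $\partial_{v_1}P$ to vanish at $J_1=0$ then fixes, up to scale,

$$P=\sum J_j^3+\zeta\sum J_j\sum J_l^2-\frac{2\eta\zeta}{3k\beta^2}\Big(\sum J_j\Big)^3,\qquad \zeta=-\frac{3\eta}{k\beta^2}.\tag{2.6}$$

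For $v=\pm v_j$ one finds $u=\alpha^2(3v_j+2\zeta\bar v)$, where $\bar v=\sum_lv_l$. Hence $u\cdot v_j=3\alpha^2(\alpha^2-\eta)$.

The option $\eta=\alpha^2$ is excluded, because $\beta^2$ would not vanish at large $k$. We are left with $v_1^2=1$, the fermionic screening condition familiar from [8,9]. It gives

$$\beta^2=\frac{N}{k(p+1)},\qquad \Delta=\frac{n+2}{2(p+1)}.\tag{2.7}$$

At this value, substitution shows that (2.5) holds for all $k+1$ momenta with

$$2\mathcal B(v_j,\cdot)=-\alpha^2\eta\Big[3\sum_l\operatorname{sgn}(j-l)\,v_l+\zeta(2j-1-k)\bar v\Big].$$

This is antisymmetric, since $2\mathcal B(v_j,v_l)=-3\alpha^4\eta\operatorname{sgn}(j-l)$. Thus (2.7) is the only value with the correct classical limit at which a spin-three current is conserved to first order in $g$.

## 3. The Kink S-Matrix

As in [1], the vacua are the representations of $SU(n)$ of level at most $k$. Kinks transform in the symmetric representations $[a]$ and anti-kinks in their conjugates, with masses

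$$m_a=M\sin\frac{\pi a}{N},\qquad a=1,\ldots,k.\tag{3.1}$$

Let $\vartheta$ be the rapidity difference, and put $\omega=\pi/p$, $\lambda=N/2p$ and $x=N\vartheta/\pi$. The physical strip is $0\le\operatorname{Im}x\le N$. We abbreviate $s_m=\sinh mt$ and define

$$E[F](x)=\exp\Big(2i\int_0^\infty\frac{dt}t\,F(t)\sin xt\Big).\tag{3.2}$$

Then $-i\partial_x\log E[F]=\int_{-\infty}^\infty dt\,F(t)e^{ixt}$, and we call $F$ the kernel of the amplitude. For $0<m<2L$,

$$E\Big[\frac{s_{L-m}}{s_L}\Big]=-\frac{\sinh\frac{\pi(x-im)}{2L}}{\sinh\frac{\pi(x+im)}{2L}} .\tag{3.3}$$

We also need the matrices $A^{(L)}$ and the relation between two of them:

$$A^{(L)}_{ab}=\frac{s_{\min(a,b)}\,s_{L-\max(a,b)}}{s_1s_L},\qquad A^{(L')}_{ab}=A^{(L)}_{ab}+\frac{s_as_b\,s_{L'-L}}{s_1s_Ls_{L'}} .\tag{3.4}$$

In this notation the fused RSOS $R$-matrix of [1] is

$$\check R_{ab}=\sum_{j=\max(0,a+b-k)}^{\min(a,b)}\mathbb P_{[a+b-j,j]}\prod_{l=0}^{j-1}E\Big[\frac{s_{p-a-b+2l}}{s_p}\Big].\tag{3.5}$$

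*The scalar factor*

The proposal of [1] is $S_{11}=X^{\rm HM}\,Y_{11}\check R_{11}$, where

$$X^{\rm HM}=\frac{\sinh(\frac{\lambda\vartheta}2+\frac{i\omega}2)\cosh(\frac{\lambda\vartheta}2+\frac{i\omega}4)}{\sinh(\frac{\lambda\vartheta}2-\frac{i\omega}2)\cosh(\frac{\lambda\vartheta}2-\frac{i\omega}4)},\qquad Y_{11}=E\Big[\frac{s_1s_{k+1}}{s_ps_N}\Big].\tag{3.6}$$

We keep the unitarizing factor $Y_{11}$, which comes from [12], and take instead

$$\boxed{S_{ab}=X_{ab}Y_{ab}\check R_{ab},\qquad X_{11}=\frac{\sinh(\frac\vartheta2+\frac{i\pi}N)}{\sinh(\frac\vartheta2-\frac{i\pi}N)},\qquad Y_{ab}=E\Big[\frac{s_as_bs_{k+1}}{s_1s_ps_N}\Big].}\tag{3.7}$$

Here $X_{ab}$ is the fusion of $X_{11}$. It is the minimal $A_{N-1}$ amplitude, with kernel $\delta_{ab}-2\cosh t\,A^{(N)}_{ab}$.

Fusion multiplies a kernel by $s_as_b/s_1^2$ as long as the integral converges, so $Y_{ab}$ is the fusion of $Y_{11}$. Each of the three factors in (3.7) therefore obeys the bootstrap. By (3.4), the kernel of $X_{ab}Y_{ab}$ is

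$$\delta_{ab}-2\cosh t\,A^{(p)}_{ab}-\frac{s_as_bs_{k-1}}{s_1s_ps_N}.\tag{3.8}$$

At $n=1$ we have $p=k+1$, and (3.3) gives $Y_{11}=\cosh(\frac\vartheta2+\frac{i\pi}{2N})/\cosh(\frac\vartheta2-\frac{i\pi}{2N})$. So $X_{11}Y_{11}$ is precisely the $\mathbb{C}P^2$ amplitude that was postulated separately in [1].

*Unitarity and crossing*

Kink–kink unitarity is manifest. The anti-kink amplitudes are defined by crossing, and their unitarity is the remaining condition on the scalar factor [1,12].

Up to a constant vacuum factor, the transmission element of $\check R_{11}$ is

$$\tau(x)=\frac{\sinh\frac{\omega x}2}{\sinh\frac{\omega(x+2i)}2}.$$

The highest-weight kink/anti-kink amplitude is $\bar\sigma(x)=(X_{11}Y_{11}\tau)(iN-x)$, and the condition reads $\bar\sigma(x)\bar\sigma(-x)=1$.

For $n>2$ the three factors of $\bar\sigma$ have kernels

$$-\frac{s_2}{s_N},\qquad -\frac{e^{Nt}s_1s_{k+1}}{s_ps_N},\qquad \frac{e^{(k+1)t}s_1}{s_p}.$$

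Since $e^{(k+1)t}s_N-e^{Nt}s_{k+1}=s_{p-1}$, these add up to $-s_1s_{p+1}/s_ps_N$.

As $x\to+\infty$ the three factors tend to $e^{-2\pi i/N}$, $e^{-i\pi(k+1)/pN}$ and $e^{i\pi/p}$. Their product $e^{-i\pi(p+1)/pN}$ agrees with the limit $e^{i\pi F(0)}$ of (3.2), which fixes the constant of integration. Hence $\bar\sigma$ and its fusions are

$$\bar\sigma_{ab}=E\Big[-\frac{s_as_bs_{p+1}}{s_1s_ps_N}\Big],\qquad \bar\sigma=\bar\sigma_{11}.\tag{3.9}$$

The case $n=2$ follows by continuation in $n$. These amplitudes are unitary, as required.

Any other admissible scalar factor differs from ours by a function $Z$ with

$$Z(\vartheta)Z(-\vartheta)=Z(i\pi-\vartheta)Z(i\pi+\vartheta)=1.$$

Such a function is $2\pi i$-periodic. So is $X_{11}$, and therefore $X^{\rm HM}$ would have to be as well.

The zeros of $X^{\rm HM}$ form two families, $\lambda\vartheta\equiv-i\omega$ and $\lambda\vartheta\equiv i\pi-i\omega/2$ modulo $2\pi i$. Since $0<\lambda<1$, the shift $\vartheta\to\vartheta+2\pi i$ would have to exchange them. That requires $\omega\equiv0$ modulo $2\pi$, which is false. Thus (3.6) violates crossing. A rescaling of its arguments by $1/\lambda$, mentioned in [1] as optional, repairs this but not the problem found in section 4.

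*The poles*

Use $s_as_b/s_1=\sum_{l=0}^{\min(a,b)-1}s_{a+b-1-2l}$ to expand the kernel of $Y_{ab}$ in exponentials. Each term contributes $E[e^{-mt}]=(m+ix)/(m-ix)$.

The only exponents that can satisfy $m\le N$ are $m=2p-a-b+2l$, each with coefficient $+1$. So on the physical strip $Y_{ab}$ has no poles, and has simple zeros at $x=i(2p-a-b+2l)$. These cancel every pole of (3.5) on the strip. All poles of $S_{ab}$ are therefore poles of $X_{ab}$.

At $x=i(a+b)$ the product $Y_{ab}\check R_{ab}$ is a non-zero multiple of $\mathbb P_{[a+b]}$ if $a+b\le k$, and vanishes otherwise. At the crossed-channel pole $x=i|a-b|$, $Y_{ab}$ is finite and non-zero. The fusing rules of [1] are thus unchanged. The double poles of $X_{ab}$ lie where [1] places anomalous thresholds, and we have not re-examined those diagrams.

*The heaviest kink*

Two $[k]$ kinks scatter in the single channel $j=k$. The product in (3.5) then adds $s_ks_{n-1}/s_1s_p$ to (3.8). Using the first of the identities

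$$s_{n+1}s_N+s_ks_{k-1}=s_ps_{p+1},\qquad s_ks_{p+1}-s_1s_N=s_ps_{k-1},\tag{3.10}$$

we find

$$S_{kk}=-E[1-\kappa_0],\qquad \kappa_0=\frac{s_ks_{p+1}}{s_1s_N}.\tag{3.11}$$

For $k=1$ this gives $S=-1$, a free fermion.

## 4. The Semi-Classical Limit

### 4.1 The classical phase shift

Take two solitons with charges $q_1>q_2>0$ and masses $(2k\mu/\pi)\sin q_i$, and define

$$D_s=\log\frac{\cosh\vartheta-\cos(q_1-q_2)}{\cosh\vartheta-\cos(q_1+q_2)},\qquad D_c=\log\frac{\cosh\vartheta+\cos(q_1-q_2)}{\cosh\vartheta+\cos(q_1+q_2)}.$$

In the dressing calculation of [1], the profile of the second soliton depends on the exponential of $2\mu\sin q_2\,(x^1\cosh\vartheta_2-x^0\sinh\vartheta_2)$. The collision shifts this exponent by $D=2D_s+D_c$ if the internal orientations are parallel, and by $D=D_s$ if they are orthogonal.

The time delay is therefore $D/(2\mu\sin q_2|\sinh\vartheta_2|)$. In the centre-of-mass frame $dE=(2k\mu/\pi)\sin q_2|\sinh\vartheta_2|\,d\vartheta$, so the Jackiw–Woo formula [13] requires

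$$\partial_\vartheta\arg S\simeq\frac k\pi\begin{cases}2D_s+D_c&\text{parallel},\\ D_s&\text{orthogonal}.\end{cases}\tag{4.1}$$

The prefactor is printed as $2k/\pi$ in [1]. The disagreement found below concerns the ratio of the coefficients of $D_s$ and $D_c$, and does not depend on the prefactor.

### 4.2 The limit of the S-matrix

Let $k\to\infty$ with $q_1=\pi a/N$, $q_2=\pi b/N$ and $\nu=Nt/\pi$ fixed, and with $a+b\le k$. A kernel $F$ contributes $\int d\nu\,Fe^{i\nu\vartheta}$ to $\partial_\vartheta\arg S$. We use

$$\int_{-\infty}^\infty d\nu\,e^{i\nu\vartheta}\,\frac{\cosh(\pi-\phi)\nu-\cosh(\pi-\phi')\nu}{\nu\sinh\pi\nu}=\log\frac{\cosh\vartheta-\cos\phi'}{\cosh\vartheta-\cos\phi}.$$

Together with (3.4), it gives the contributions

$$A^{(N)}_{ab}\to-\frac k\pi D_s,\qquad \frac{s_as_bs_{k+1}}{s_1s_ps_N}\to\frac k\pi D_c,\qquad A^{(p)}_{ab}\to-\frac k\pi(D_s+D_c).\tag{4.2}$$

For parallel orientations the amplitude is $X_{ab}Y_{ab}$, and (4.2) gives $\frac k\pi(2D_s+D_c)$.

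For orthogonal orientations it is multiplied by the fusion of $\tau$, which telescopes to

$$\prod_{l=0}^{b-1}\frac{\sinh\frac\omega2\big(x-i(a-b+2l)\big)}{\sinh\frac\omega2\big(x+i(a+b-2l)\big)} .$$

By (3.3), the phase of this product has kernel $\cosh t\,A^{(p)}_{ab}$. The total becomes $\frac k\pi D_s$. Both cases agree with (4.1).

In [1] the factor $Y_{ab}$ was dropped because $\log Y_{11}=O(1/k)$. But $Y_{ab}$ is a product of $O(k^2)$ such factors, and (4.2) shows that it supplies the whole $D_c$ term. The hyperbolic cosines in $X^{\rm HM}$ fuse to a second copy of that term. The S-matrix (3.6) thus gives $2D_s+2D_c$ and $D_s+D_c$, which contradicts (4.1).

## 5. The Thermodynamic Bethe Ansatz

### 5.1 The equations

The RSOS transfer matrix is diagonalized by a nested Bethe Ansatz with $n-1$ levels. We adopt the string hypothesis of Bazhanov and Reshetikhin [14], reviewed in [15]: each level carries strings of length $1,\ldots,k$, and the strings of length $k$ have no holes.

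Label densities by $(j,a)$. Row $j=1$ holds the kinks, rows $j=2,\ldots,n$ the strings, and row $j=n+1$ the anti-kinks. Let

$$C_{jl}=2\cosh t\,\delta_{jl}-\delta_{|j-l|,1}.$$

In Fourier space the string equations of [14], with kinks and anti-kinks as sources, are

$$\rho^h_{j,a}+\sum_{l,b}C_{jl}A^{(p)}_{ab}\rho_{l,b}=0,\qquad j=2,\ldots,n .$$

A kink $[a]$ scatters off a first-level $b$-string with kernel $A^{(p)}_{ab}$. Adding (3.8) and (3.9), its Bethe–Yang equation is

$$\rho^h_{1,a}+\sum_{l,b}C_{1l}A^{(p)}_{ab}\rho_{l,b}+\frac{s_as_k}{s_1s_ps_N}\big(s_{k-1}r_1+s_{p+1}r_{n+1}\big)=\frac{m_a\cosh\vartheta}{2\pi},\tag{5.1}$$

where $r_j=\sum_b(s_b/s_k)\rho_{j,b}$ and kernels act by convolution. The anti-kinks obey the mirror equation.

Since $\rho^h_{j,k}=0$, the $k$-string equations say that $\sum_lC_{jl}r_l=0$ for $2\le j\le n$. Hence

$$r_2=\frac{s_{n-1}r_1+s_1r_{n+1}}{s_n}.$$

Now write $A^{(p)}$ in terms of $A^{(k)}$ by (3.4), and use (3.10). The $k$-strings drop out and leave the symmetric kernel

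$$K_{ja,lb}=C_{jl}A^{(k)}_{ab}+\frac{s_as_b}{s_k^2}\,\kappa_{jl}.\tag{5.2}$$

The only non-zero entries of $\kappa_{jl}$ are

$$\kappa_{11}=\kappa_{n+1,n+1}=\kappa_0,\qquad \kappa_{1,n+1}=\kappa_{n+1,1}=\kappa_1\equiv\frac{s_ks_{k-1}}{s_1s_N}.$$

The surviving nodes are all $(j,a)$ with $a<k$, together with $(1,k)$ and $(n+1,k)$.

Put $y=\rho^h/\rho$ and $L=\log(1+1/y)$. Minimizing the free energy at temperature $1/R$ gives

$$\log(1+y_{j,a})=(\delta_{j,1}+\delta_{j,n+1})\,m_aR\cosh\vartheta+\sum_{l,b}K_{ja,lb}*L_{l,b}.\tag{5.3}$$

### 5.2 The central charge

The usual ultraviolet analysis [16] gives $c_{\rm TBA}=\Sigma_{\rm UV}-\Sigma_{\rm IR}$. Each $\Sigma$ is a sum $\frac6{\pi^2}\sum\mathcal L\big(1/(1+y)\big)$ of Rogers dilogarithms, evaluated on the positive solution of

$$\log(1+y)=K(0)L.\tag{5.4}$$

All nodes enter $\Sigma_{\rm UV}$, while only rows $2,\ldots,n$ are kept for $\Sigma_{\rm IR}$.

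At $t=0$, $C$ is a Cartan matrix, $A^{(k)}$ is an inverse Cartan matrix on $a,b<k$, and

$$\kappa_0(0)=\frac{k(p+1)}N>\kappa_1(0)=\frac{k(k-1)}N,\qquad \kappa_0(0)+\kappa_1(0)=k .$$

So $K(0)$ is positive definite. Equation (5.4) is then the stationarity condition of a strictly convex function of $L$, and has at most one positive solution.

We use the following known result [17]. Let $d_{j,a}$ be the quantum dimension of the rectangular diagram $(a^j)$ of $SU(m)_k$. Then $1+y_{j,a}=d_{j,a}^2/d_{j-1,a}d_{j+1,a}$ solves (5.4) for the kernel $CA^{(k)}$ on $m-1$ rows, and

$$\frac6{\pi^2}\sum_{j=1}^{m-1}\sum_{a=1}^{k-1}\mathcal L\Big(\frac{d_{j-1,a}d_{j+1,a}}{d_{j,a}^2}\Big)=c_m-(m-1).\tag{5.5}$$

This gives $\Sigma_{\rm IR}=c_n-(n-1)$.

*The plateau solution*

For $z>0$, let $Q_{j,a}$ be the Schur function of $(a^j)$ in the $n+2$ variables

$$e^{i\pi(n+2-2l)/(p+1)}\quad(l=1,\ldots,n+1),\qquad z .$$

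Then $Q_{0,a}=Q_{j,0}=1$ and $Q_{n+2,a}=z^a$. Rectangular Schur functions satisfy the Q-system [15]

$$Q_{j,a}^2=Q_{j,a-1}Q_{j,a+1}+Q_{j-1,a}Q_{j+1,a}.\tag{5.6}$$

For $1\le j\le n+1$ the branching rule gives

$$Q_{j,a}=\sum_{m=0}^az^m\,d(a^{j-1},a-m),$$

where $d(\pi)$ is the $SU(n+1)_k$ quantum dimension of the partition $\pi$. This is positive if $\pi_1-\pi_{n+1}\le k$, vanishes if $\pi_1-\pi_{n+1}=k+1$, and obeys $d(k)=1$.

Consequently $Q_{j,a}>0$ for $a\le k$. Writing $Q=Q_{1,k}$, we also have

$$Q=1+zQ_{1,k-1},\qquad Q_{1,k+1}=zQ,\qquad Q_{n+1,k+1}=Q_{n+1,k},\qquad Q_{j,k+1}=0\quad(2\le j\le n).$$

Equation (5.6) at $(1,k)$ now gives $Q_{2,k}=Q$. At $(j,k)$ with $2\le j\le n$ it then gives $Q_{j,k}=Q$ for all $1\le j\le n+1$.

On every node define the positive number

$$y_{j,a}=\frac{Q_{j,a-1}Q_{j,a+1}}{Q_{j-1,a}Q_{j+1,a}} .$$

By (5.6), $L_{j,a}$ is minus the second difference of $\log Q_{j,a}$ in $a$, and $\log(1+y_{j,a})$ is minus its second difference in $j$. Summing by parts,

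$$\sum_bA^{(k)}_{ab}(0)L_{j,b}=\log Q_{j,a}-\frac ak\log Q,$$

$$\sum_b\frac bkL_{1,b}=\frac{\log Q}k-\log z,\qquad\sum_b\frac bkL_{n+1,b}=\frac{\log Q}k .$$

Insert these into (5.2) and use $\kappa_0(0)+\kappa_1(0)=k$. The terms in $\log Q$ cancel, leaving

$$\log(1+y)=K(0)L+\kappa_0(0)\,w\log z,\qquad w\cdot L=-\log z,\tag{5.7}$$

where $w_{j,a}=\frac ak(\delta_{j,1}-\delta_{j,n+1})$. At $z=1$ this is the required solution of (5.4).

*The dilogarithm sum*

For any variation,

$$d\mathcal L\Big(\frac1{1+y}\Big)=\frac12\big[\log(1+y)\,dL-L\,d\log(1+y)\big].$$

Sum over the nodes using (5.7). The terms containing $K(0)$ cancel by symmetry. The remainder is proportional to $\log z\;d(w\cdot L)-(w\cdot L)\,d\log z$, which vanishes. The sum is therefore independent of $z$, and we may evaluate it as $z\to0$.

In that limit there are three contributions:

- Row $n+1$ has $y\to\infty$ and contributes nothing.
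- The node $(1,k)$ has $y=Q-1\to0$ and contributes $1$.
- The other nodes approach the $SU(n+1)_k$ solution and contribute $c_{n+1}-n$, by (5.5).

Hence $\Sigma_{\rm UV}=c_{n+1}-(n-1)$, and

$$\boxed{c_{\rm TBA}=c_{n+1}-c_n.}\tag{5.8}$$

This is (2.2), for all $n,k\geq2$.

### 5.3 The Y-system

For $a<k$, add (5.3) at $x\pm i$ and subtract the equations for $a\pm1$. The driving term and the $\kappa$ term cancel, and

$$y_{j,a}(x+i)\,y_{j,a}(x-i)=\frac{(1+y_{j,a-1})(1+y_{j,a+1})}{(1+1/y_{j-1,a})(1+1/y_{j+1,a})},$$

with absent nodes omitted.

Next sum the equations with $a=k-1$ against $e^{(n+2-2j)t/2}$. Combine the result with the two equations for $a=k$, using $e^{Nt/2}\kappa_0+e^{-Nt/2}\kappa_1=e^{(n+2)t/2}s_k/s_1$. This gives

$$y_{1,k}\Big(x+\tfrac{i(n+2)}2\Big)\,y_{n+1,k}\Big(x-\tfrac{i(n+2)}2\Big)=\prod_{j=1}^{n+1}\Big[1+y_{j,k-1}\Big(x+\tfrac{i(n+2-2j)}2\Big)\Big],$$

together with the relation obtained by reversing the shifts.

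This is the Y-system proposed in [7] for the $\mathbb{C}P^{n+1}\times U(1)$ sigma model truncated at level $k$. Our value of $\Sigma_{\rm UV}$ agrees with the sum rule conjectured there from numerical data. The two theories differ in their asymptotics: in [7] only two nodes are massive, whereas here two whole rows are.

The period found empirically in [7] is $x\to x+2i(p+1)$. By the rule of [18] it would imply $\Delta=1-N/2(p+1)$, which is (2.7). We now derive this value without assuming periodicity.

## 6. The Mass Gap and the CDD Factors

We follow Zamolodchikov's external-field method [19], see also [20]. Add $-h\mathcal Q$ to the Hamiltonian, where $\mathcal Q=\frac\beta{2\pi}\int\partial_1\chi$. A shift of $\beta\chi$ by $2\pi/k$ can be undone by the $\mathbb Z_k$ symmetry acting on $\Phi$. The unit of charge is therefore $1/k$. We assign it to the elementary kink, so that $[a]$ has $\mathcal Q=a/k$.

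### 6.1 The field theory

The shift $\chi\to\chi+2\beta hx^1$ removes the linear term and multiplies $V_\pm$ by $e^{\pm2i\beta^2hx^1}$. To second order in $g$, the energy density is

$$\mathcal E(h)=-\frac{\beta^2h^2}{2\pi}-\pi g^2\,\frac{\Gamma(1-2\Delta)}{\Gamma(2\Delta)}\,(\beta^2h)^{4\Delta-2}+\cdots .\tag{6.1}$$

There is no short-distance divergence, because $2\Delta<1$.

### 6.2 The S-matrix

The kink $[k]$ has the largest ratio of charge to mass, and it fills a sea $|\vartheta|<B$. Define

$$\mathcal D(\vartheta)=h-m_k\cosh\vartheta-\kappa_0*\epsilon(\vartheta),$$

with $\epsilon$ supported on the sea. By (3.11), the ground state is determined by

$$\mathcal D=0\ \text{ on }[-B,B],\qquad \epsilon(\pm B)=0,\qquad \mathcal E(h)-\mathcal E(0)=-\frac{m_k}{2\pi}\int\epsilon\cosh\vartheta\,d\vartheta .\tag{6.2}$$

Outside the sea, $-\mathcal D$ is the energy of an extra $[k]$ kink.

No other species condenses. The energies of a kink and an anti-kink of type $a$ are $s_a/s_k$ convolved with $-\mathcal D$ and with $m_k\cosh\vartheta+h+\kappa_1*\epsilon$, respectively. Both $s_a/s_k$ and $\kappa_1=\sum_{l=1}^{k-1}s_{2l}/s_N$ are transforms of positive functions, so these energies are positive.

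The first test is immediate:

$$\frac1{\kappa_0(0)}=\frac N{k(p+1)}=\beta^2,\tag{6.3}$$

with $\beta$ as in (2.7). At $t=i\pi\xi/N$ we can factorize $1/\kappa_0=G(\xi)G(-\xi)$, where

$$G(\xi)=\beta e^{-b_0\xi}\,\frac{\Gamma(1+k\xi/N)\,\Gamma(1+(p+1)\xi/N)}{\Gamma(1+\xi/N)\,\Gamma(1+\xi)} .$$

The constant $b_0$ is chosen so that $G\to1$ at large $\xi$.

Introduce

$$\mathcal V(\xi)=G(\xi)\int_0^\infty e^{-\xi\vartheta}\mathcal D(B+\vartheta)\,d\vartheta,\qquad \mathcal W(\xi)=\frac{e^{-\xi B}}{G(\xi)}\int e^{-\xi\vartheta}\epsilon\,d\vartheta,\qquad \mathcal R(\xi)=\frac{G(-\xi)}{G(\xi)} .$$

The transform of (6.2) is then

$$-\mathcal W(\xi)=\mathcal V(-\xi)+e^{-2\xi B}\mathcal R(\xi)\mathcal V(\xi).\tag{6.4}$$

For $\operatorname{Re}\xi\geq0$ the function $\mathcal W$ is analytic, while $\mathcal V$ has poles only at $0$ and $1$. The pole at $1$ meets a zero of $\mathcal R$. The remaining poles of $\mathcal V$ must cancel those of $\mathcal R$ in (6.4), which lie at multiples of $N/(p+1)$ and $N/k$.

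The nearest of these is the simple pole at $\xi_1=N/(p+1)$, and $1<\xi_1<2<N/k$. Let $\mathcal R_1$ be its residue. Dropping terms of relative order $o(e^{-2\xi_1B})$, we have

$$\mathcal V=\frac{u_0}\xi-\frac{u_1}{\xi-1}+\frac{u_2}{\xi+\xi_1},\qquad u_0=\beta h,\qquad u_1=\tfrac12m_ke^BG(1).$$

The condition $\epsilon(\pm B)=0$ removes the $1/\xi$ tail of $\mathcal V$, so $u_1=u_0+u_2$. Cancellation of the pole at $\xi_1$ gives

$$u_2=-\frac{u_0\,\mathcal R_1\,e^{-2\xi_1B}}{\xi_1(\xi_1-1)} .$$

The energy difference in (6.2) equals $-u_1\mathcal W(1)/\pi$. From (6.4),

$$\mathcal W(1)=u_0-\frac{u_1}2-\frac{u_2}{\xi_1-1}+u_1e^{-2B}\mathcal R'(1).$$

Therefore

$$\mathcal E(h)-\mathcal E(0)=-\frac{\beta^2h^2}{2\pi}-\frac{m_k^2G(1)^2\mathcal R'(1)}{4\pi}-\frac{\beta^2h^2\,\mathcal R_1}{\pi\xi_1(\xi_1-1)^2}\Big(\frac{m_kG(1)}{2\beta h}\Big)^{2\xi_1}+\cdots .\tag{6.5}$$

The constants that appear are

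$$\mathcal R_1=-\xi_1e^{2b_0\xi_1}\,\frac{\Gamma(1-\frac k{p+1})\,\Gamma(1+\frac1{p+1})\,\Gamma(1+\xi_1)}{\Gamma(1+\frac k{p+1})\,\Gamma(1-\frac1{p+1})\,\Gamma(1-\xi_1)},\tag{6.6}$$

$$\beta e^{b_0}G(1)=\frac{\Gamma(\frac kN)\Gamma(\frac{p+1}N)}{\Gamma(\frac1N)},\qquad G(1)^2\mathcal R'(1)=-\frac{\pi\sin\frac\pi N}{\sin\frac{\pi k}N\,\sin\frac{\pi(k-1)}N}.\tag{6.7}$$

### 6.3 The comparison

The leading terms of (6.1) and (6.5) agree. The powers of $h$ in the corrections agree if $\Delta=1-\xi_1/2$, which is again (2.7).

Matching their coefficients, with $\xi_1/\beta^2=k$, gives the mass–coupling relation

$$\boxed{(\pi g)^2=\frac{\Gamma(\frac1{p+1})\,\Gamma(\frac{n+1}{p+1})}{\Gamma(\frac p{p+1})\,\Gamma(\frac k{p+1})}\left[\frac{m_k\,\Gamma(\frac kN)\,\Gamma(\frac{p+1}N)}{2\,\Gamma(\frac1N)}\right]^{2N/(p+1)}.}\tag{6.8}$$

The series (6.1) has no constant term, so the constant in (6.5) is $-\mathcal E(0)$:

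$$\boxed{\mathcal E(0)=-\frac{m_1m_k}{4\sin\frac{\pi(k-1)}N}.}\tag{6.9}$$

These formulas pass three checks.

- **The classical limit.** As $k\to\infty$, (6.9) tends to $-km_1^2/2\pi$, the minimum of (2.1) with $m_1=\mu$. The Haar average of $|\gamma_{22}|^2$ is $1/(n+1)$, so the normalized operators tend to $\sqrt{n+1}\,\gamma_{11}^*\gamma_{22}$ and its conjugate. Hence (2.1) requires $2g\sqrt{n+1}=k\mu^2/2\pi$. This is exactly the limit of (6.8), including the square root.
- **Sine-Gordon.** At $n=0$ they reduce to the results of [19] for a soliton of mass $m_k$ and $\Delta=1/(k+1)$.
- **The free fermion.** At $k=1$, (6.8) gives $m_1=2\pi g$.

The pole at $\xi=N/k$ produces a term $h^2(M/h)^{2N/k}$, which is in general not an integer power of $g$. It has a natural origin. At large $h$, the product $V_+V_-$ induces the adjoint field of the $W_k$ model, of dimension $1-k/(p+1)$, with a coupling proportional to $g^2h^{-2p/(p+1)}$. The vacuum energy of that perturbation scales as the power $(p+1)/k$ of its coupling, which is precisely this term.

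The kernel $\kappa_0$ has the same form as that of Fateev's deformed sigma model [8], with his parameters $(n,p)$ continued to the fractional values $(N/k,1/k)$. Accordingly, (6.9) and the bracket in (6.8) are continuations of expressions found there.

### 6.4 The CDD factors

Multiply $S_{11}$ by a meromorphic CDD factor $Z$ that obeys unitarity and crossing and is bounded at large rapidity. Suppose that its fusions $Z_{ab}$ introduce no poles on the physical strip.

Each $Z_{ab}$ is then a rational function of $e^\vartheta$, has modulus one on the edges of the strip, and is analytic inside. It is therefore a finite Blaschke product.

The phase of a non-constant Blaschke product increases strictly along the real axis. A non-constant $Z_{kk}$ would thus lower $\kappa_0(0)$ by its total phase change divided by $2\pi$, and would violate (6.3). So $Z_{kk}$ is constant.

Now consider the fusion relation

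$$Z_{kk}(x)=\prod_{l=0}^{k-1}Z_{k1}\big(x+i(k-1-2l)\big).$$

On the line $\operatorname{Im}x=N/2$ every argument lies strictly inside the strip. There $|Z_{k1}|<1$ unless $Z_{k1}$ is constant. Since $|Z_{kk}|=1$, it must be constant. The same argument, applied to $Z_{k1}$ as a product of shifts of $Z$, shows that $Z$ is constant.

Up to an overall sign, (3.7) is therefore the only S-matrix in this class that agrees with the ultraviolet theory.

## 7. Discussion

The scalar factor of the $\mathbb{C}P^{n+1}$ kink S-matrix is the minimal $A_{2k+n-1}$ amplitude times the unitarizing factor $Y_{ab}$, with nothing further. It satisfies crossing and reproduces the classical time delays. It also gives the central charge, the dimension of the perturbation and the radius of the boson for all $n,k\geq2$. For $\mathbb{C}P^3$ the results are

$$c=\frac{8k}{k+3}-\frac{3k}{k+2},\qquad \Delta=\frac2{k+3}.$$

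The $\mathbb{C}P^2$ amplitude of [1] is the $n=1$ member of the same family.

Two lessons should carry over to the reductions of spheres, whose quantum solitons also fill symmetric representations [5]. The unitarizing factor contributes at leading semi-classical order once it is fused. An abelian factor of the coset acquires a quantum correction to its radius, which the S-matrix must reproduce. It would also be interesting to understand why the reduced theory and the truncated sigma model of [7] share a Y-system, given that they describe different relevant perturbations of the same coset.
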